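# Radiative decay of the inflating exciton antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free induction from bound excitons and biexcitons in a two-dimensional layer is calculated for all times, with radiative decay and surface polaritons included to all orders. For any finite-range defect, the growing mode becomes $te^{-\Gamma t}$, where $2\Gamma$ is the radiative rate of a free exciton. Its coefficient, a uniform bound on the remainder, and the number of scattered quanta are fixed by the scattering operator at one imaginary frequency. For a zero-range interaction this operator is found in closed form. The solution rules out the cube-root law proposed for the pulse duration. At large binding energy the duration is set by $1/\Gamma$, and the radiative yield falls from unity to $2E_R/\pi\Gamma$ as $\Gamma$ grows past the photon recoil energy $E_R$. For $\Gamma>(81\sqrt3/32)E_R$ the continuum outlives the free exciton and leaves a tail that is independent of the binding energy.

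## I. Introduction

A short resonant pulse excites a bound state of excitons together with the adjacent continuum. Rashba [1] solved the subsequent free evolution for an exciton near a defect and for a pair of excitons, neglecting the reaction of the radiation field. He found that the amplitude contains undamped beats at the binding energy $\varepsilon_b$ and a mode that grows linearly in time, up to logarithms. He attributed this mode to an expanding region of coherent polarization, the inflating antenna.

That solution does not describe how the growth ends. A phenomenological argument in Ref. [1] gave a burst with a radiative yield near unity and the duration

$$
\tau_{\rm em}\approx(\tau_R^0/\varepsilon_b^2)^{1/3}, \tag{1}
$$

where $\tau_R^0$ is the radiative lifetime of the bound exciton. The lack of a consistent polariton treatment of the decay was identified there as the main restriction of the theory.

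Several related problems have been studied. Excitons in a layer radiate inside the light cone and form surface polaritons outside it [2]. A quadratic rise of resonant Rayleigh scattering was predicted and observed in disordered quantum wells [3]. Citrin [4] developed a polariton theory of this scattering and showed that disorder transfers many excitons to nonradiative states. Ivanov and co-workers analyzed the biexciton transient [5] and calculated radiative widths in a solvable bipolariton model [6], identifying dissociation into surface polaritons as a hidden decay channel. More recent $T$-matrix theories address exciton pairs with electron-hole exchange [7], defects in monolayers [8], and multidimensional spectra of mobile excitons [9]. To our knowledge, these works give neither a closed-form solution for the radiating antenna nor controlled results on its duration, yield, and long-time decay.

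We supply these results for a quantum well or a monolayer. The model uses the rotating-wave approximation and evaluates the photon wave number at the exciton resonance, as in Weisskopf-Wigner theory. Within this model, no expansion is made in the defect potential or in the coupling to light. We set $\hbar=1$.

## II. Bound excitons: Polariton formalism

Let $m$ be the exciton mass and $q$ the wave number of resonant light in the surrounding medium. Put

$$
E=k^2/2m,\qquad E_R=q^2/2m,\qquad \gamma=\Gamma/E_R,\qquad \rho=m/2\pi .
$$

Energies are measured from the bottom of the exciton band. Elimination of the photons gives a $2\times2$ dispersion matrix $\hat\varepsilon(\mathbf k)$. Its eigenvectors $\mathbf e_\parallel,\mathbf e_\perp$ are parallel and perpendicular to $\mathbf k$, and its eigenvalues are [2]

$$
\varepsilon_\parallel=E+\Gamma s,\qquad \varepsilon_\perp=E-\Gamma/s,\qquad s=\sqrt{E/E_R-1-i0}. \tag{2}
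$$

For $E>E_R$ these are the real energies of surface polaritons. For $E<E_R$ one has $s=-i\xi$, where $\xi$ is the cosine of the emission angle. Then $\varepsilon_\sigma=E-i\Gamma_\sigma$, with $\Gamma_\parallel=\Gamma\xi$ and $\Gamma_\perp=\Gamma/\xi$, so that

$$
\sum_\sigma\int_0^{E_R}\Gamma_\sigma\,dE=\tfrac83\,\Gamma E_R . \tag{3}
$$

First let the defect potential $V(\mathbf r)$ be any real bounded function of finite range, and put $H=\hat\varepsilon+V$. A short pulse at normal incidence creates excitons with density $n$ and polarization $\mathbf e$ at $t=0$. The response to other pulses, including the exponential pulse of Ref. [1], follows by convolution. Write the wave function as $\sqrt n\,(\mathbf e\,e^{-\Gamma t}+\boldsymbol\phi)$. The scattered wave obeys

$$
(i\partial_t-\hat\varepsilon)\boldsymbol\phi=\mathbf j\equiv V(\mathbf e\,e^{-\Gamma t}+\boldsymbol\phi),\qquad \boldsymbol\phi(0)=0 . \tag{4}
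$$

The free induction amplitude is $A(t)=\mathbf e^*\cdot\boldsymbol\phi(\mathbf k\to0,t)$.

Define the forward element of the scattering operator,

$$
T(z)=\langle\mathbf e|V+V(z-H)^{-1}V|\mathbf e\rangle ,
$$

and let $J(t)=\int\mathbf e^*\cdot\mathbf j\,d^2r$. The Laplace transform of Eq. (4) gives

$$
\int_0^\infty J e^{izt}dt=\frac{iT(z)}{z+i\Gamma},\qquad
A(t)=\frac{i}{2\pi}\int\frac{T(z)\,e^{-izt}}{(z+i\Gamma)^2}\,dz , \tag{5}
$$

where the path runs above the real axis.

Although $H$ is not Hermitian, its anti-Hermitian part is nonpositive. In the upper half-plane, the second term of $T$ is therefore analytic, has a nonpositive imaginary part, and is bounded by a constant times $1/\mathrm{Im}\,z$. By the Herglotz theorem,

$$
T(z)=T_\infty+\int\frac{d\mu(x)}{z-x},\qquad d\mu\ge0, \tag{6}
$$

with real $T_\infty$. Insert this into Eq. (5) and take the residues at $z=x$ and $z=-i\Gamma$. The coefficient of $-ite^{-\Gamma t}$ is $T_\infty+\int d\mu/(-i\Gamma-x)$, which is the complex conjugate of $T_\Gamma\equiv T(i\Gamma)$. Hence

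$$
A(t)=-i\,T_\Gamma^*\,t\,e^{-\Gamma t}+R(t),\qquad
R(t)=\int\frac{e^{-ixt}-e^{-\Gamma t}}{(x+i\Gamma)^2}\,d\mu(x). \tag{7}
$$

Since $\int d\mu/(x^2+\Gamma^2)=|\mathrm{Im}\,T_\Gamma|/\Gamma$,

$$
|R(t)|\le(1+e^{-\Gamma t})\,|\mathrm{Im}\,T_\Gamma|/\Gamma\qquad\text{for all }t\ge0 . \tag{8}
$$

The first term of Eq. (7) is the growing mode, and the beats are contained in $R$. Whenever $T_\Gamma$ is nearly real, the signal has the shape $t^2e^{-2\Gamma t}$ and peaks near $t=1/\Gamma$, however strong the potential is.

The same number $T_\Gamma$ counts the quanta in the antenna. Let $P(t)$ be the number of photons emitted by the scattered wave up to time $t$. Apply Eq. (4) to each momentum, integrate, and use the reality of $V$. This gives

$$
\frac{d}{dt}\left(n\|\boldsymbol\phi\|^2+P\right)=2n\,\mathrm{Im}\langle\boldsymbol\phi|\mathbf j\rangle=-2n\,e^{-\Gamma t}\,\mathrm{Im}\,J .
$$

By Eq. (5) at $z=i\Gamma$, the final number of scattered quanta, radiated or not, is

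$$
N=n\,|\mathrm{Im}\,T_\Gamma|/\Gamma . \tag{9}
$$

The reduction of a Lorentzian average to one complex frequency is familiar from power-bandwidth limits in optics [10]. Here the free-exciton line supplies the Lorentzian.

We now specialize to a zero-range defect. Take a contact coupling $U$ with a cutoff $E<\Lambda$ and $1/U=\rho\ln(\varepsilon_b/\Lambda)$, and let $\Lambda\to\infty$. Then $\varepsilon_b$ is the binding energy at $\Gamma=0$. The angular average of each polarization projector is $1/2$, so

$$
T=\frac1{\rho D},\qquad
D(z)=\lim_{\Lambda\to\infty}\left[\ln\frac{\varepsilon_b}{\Lambda}+\frac12\sum_\sigma\int_0^\Lambda\frac{dE}{\varepsilon_\sigma-z}\right]. \tag{10}
$$

In the variable $s$, the two integrands, including the factor $1/2$, are $s\,ds/Q_\parallel$ and $s^2ds/Q_\perp$, where

$$
Q_\parallel=s^2+\gamma s+1-z/E_R,\qquad Q_\perp=s^3+(1-z/E_R)s-\gamma .
$$

The path runs from $-i$ through $0$ to $+\infty$. In the fourth quadrant of $s$, both $\varepsilon_\sigma$ have negative imaginary parts. Thus for $\mathrm{Im}\,z>0$ no root lies there, and the path can be moved to the horizontal ray starting at $-i$. Partial fractions give

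$$
D(z)=\ln\frac{\varepsilon_b}{E_R}-\sum_{j=1}^5 c_j\ln(-i-s_j). \tag{11}
$$

Here $c_j=s_j/(2s_j+\gamma)$ for the two roots of $Q_\parallel$, and $c_j=s_j^3/(2s_j^3+\gamma)$ for the three roots of $Q_\perp$. The logarithms are principal, and coincident roots are handled by continuity.

At large $|z|$, four roots are $\pm\sqrt{z/E_R}+O(1)$, with $c_j=1/2+O(|z|^{-1/2})$. The fifth is $O(1/z)$, with $c_j=O(z^{-3})$. Therefore

$$
D(z)=\ln(-\varepsilon_b/z)+o(1),\qquad |z|\to\infty . \tag{12}
$$

The scattered wave in the mode $(\mathbf k,\sigma)$ is $(\mathbf e_\sigma\cdot\mathbf e)A_\sigma(E,t)$, where

$$
A_\sigma(E,t)=\frac{i}{2\pi\rho}\int\frac{e^{-izt}\,dz}{(z-\varepsilon_\sigma)\,D(z)\,(z+i\Gamma)}, \tag{13}
$$

and the photon flux is

$$
\dot P(t)=n\rho\sum_\sigma\int_0^{E_R}\Gamma_\sigma|A_\sigma(E,t)|^2dE . \tag{14}
$$

Equations (11), (13), and (14) solve the problem for all times, directions, and polarizations.

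The estimates below rest on two inequalities, valid for all parameter values and $\mathrm{Im}\,z>0$:

$$
0<\mathrm{Im}\,D(z)<\pi,\qquad \mathrm{Im}\,D(z)\ge\pi/4\quad\text{if }\mathrm{Re}\,z\ge0 . \tag{15}
$$

To prove them, continue $\varepsilon_\sigma$ to the lower half-plane of $E$, which is the fourth quadrant of $s$. There $(\varepsilon_\sigma-z)^{-1}$ is bounded and analytic, has a positive imaginary part, and behaves as $1/E$ at infinity. Deforming the path to a large semicircle gives

$$
\int_{-\infty}^{\infty}\mathrm{Im}\frac1{\varepsilon_\sigma-z}\,dE=\pi . \tag{16}
$$

Only $E>0$ enters Eq. (10), which proves the first inequality.

For the second, put $z=x+iy$ with $x\ge0$. At $E=-u<0$, the transverse integrand is $b/[(u+x)^2+b^2]$, where $b=y+\Gamma(1+u/E_R)^{-1/2}$. Since $b$ decreases with $u$, this integrand is at most the derivative of $\arctan[(u+x)/b]$. Negative $E$ thus contributes at most $\pi/2$ to Eq. (16), and the transverse branch alone contributes at least $\pi/4$ to $\mathrm{Im}\,D$.

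On the real axis $D$ is analytic (Sec. IV), and the radiative modes make $\mathrm{Im}\,D$ strictly positive. By Eqs. (12) and (15), $T$ is bounded, vanishes at infinity, and has $\mathrm{Im}\,T=O(\ln^{-2}|x|)$. Equations (6)–(9) therefore remain valid in the zero-range limit, with $T_\infty=0$.

Write $D_\Gamma=D(i\Gamma)$ and $\theta=\mathrm{Im}\,D_\Gamma$. Both $\theta$ and $D_\Gamma-\ln(\varepsilon_b/E_R)$ depend only on $\gamma$. The ratio $|\mathrm{Im}\,T_\Gamma|/|T_\Gamma|=\theta/|D_\Gamma|$ vanishes as $\varepsilon_b\to\infty$, so the growing mode then dominates Eq. (7).

This conclusion extends to a generic finite-range potential when $\Gamma,E_R\to0$ at fixed $\gamma$. Let $K$ have the kernel $2\rho\ln(|\mathbf r-\mathbf r'|/a)$ on the support of $V$. Assume that, for some length $a$, the operator $1-VK$ is invertible and $U_a=\langle1|(1-VK)^{-1}V|1\rangle\ne0$. These conditions exclude a zero-energy resonance.

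The difference $(i\Gamma-\hat\varepsilon)^{-1}-(i\Gamma-E)^{-1}$ is integrable in $\mathbf k$. At fixed $\gamma$, its Fourier transform is a continuous function of $q\mathbf r$. Combining this with the short-distance form of the free propagator, we find that the kernel of $(i\Gamma-\hat\varepsilon)^{-1}$ on the defect is $K-\rho D_\Gamma+o(1)$. Here $D$ is evaluated at $\varepsilon_b=2e^{-2C}/ma^2$, with $C$ Euler's constant. Summing the constant term of the kernel to all orders gives

$$
1/T_\Gamma=\rho D_\Gamma+1/U_a+o(1).
$$

The real constant $1/U_a$ only redefines $\varepsilon_b$.

## III. Duration and yield of the emitted pulse

From here on the defect has zero range. Equations (7)–(9) and (15) show that the antenna saturates:

$$
|A(t)|\le\frac{2|T_\Gamma|}{\Gamma}\le\frac{16}{m\Gamma},\qquad
N=\frac{n\theta}{\rho\Gamma|D_\Gamma|^2}\le\frac{8n}{m\Gamma}. \tag{17}
$$

We next bound how fast it can radiate. For $y>0$ and $z=x+iy$, Parseval's identity and $\rho|T|^2=|\mathrm{Im}\,T|/\mathrm{Im}\,D$ give

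$$
\int_0^\infty e^{-2yt}\dot P\,dt
=n\sum_\sigma\int_0^{E_R}\!dE\,\Gamma_\sigma\int\frac{dx}{2\pi}\,
\frac{|\mathrm{Im}\,T(z)|}{|z+i\Gamma|^2\,|z-\varepsilon_\sigma|^2\,\mathrm{Im}\,D(z)} . \tag{18}
$$

The bounded harmonic function $\mathrm{Im}\,D$ is the Poisson integral of its positive boundary values. Its Poisson kernels at $x+iy$ and $E+iy$ can be compared through the identity

$$
(1+a^2)(1+b^2)-\tfrac34[1+(a-b)^2]=(ab+\tfrac12)^2+\tfrac14(a+b)^2\ge0,
$$

with $a=(x-E)/y$ and $b=(x'-E)/y$, where $x'$ is the boundary point. Together with Eq. (15), this yields

$$
|z-\varepsilon_\sigma|^2\,\mathrm{Im}\,D(z)\ge[(x-E)^2+y^2]\,\mathrm{Im}\,D(z)
\ge\tfrac34y^2\,\mathrm{Im}\,D(E+iy)\ge\frac{3\pi y^2}{16}.
$$

After this substitution, the $E$ integral in Eq. (18) is given by Eq. (3), and the $x$ integral is another Poisson integral. Since $\dot P\ge0$,

$$
P(t)\le e^{2yt}\,\frac{64\,n\Gamma E_R}{9\pi y^2}\,\frac{|\mathrm{Im}\,T(i\Gamma+2iy)|}{\Gamma+y}.
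$$

By Eq. (6), $|\mathrm{Im}\,T(iy)|/y$ decreases with $y$, so the last fraction is at most $2N/n$. The choices $y=1/t$ and $y=3/(2t)$ give, respectively,

$$
P(t)\le34\,\Gamma E_R\,t^2\,N, \tag{19}
$$

$$
P(t)\le14\,n\Gamma E_R\,t^3\,|\mathrm{Im}\,T(i\Gamma+3i/t)| . \tag{20}
$$

Both bounds hold for all parameter values. By Eq. (19), radiating a given fraction of the quanta takes a time at least of order $(\Gamma E_R)^{-1/2}$, *whatever the binding energy*.

In Sec. IV we find $1/\tau_R^0\simeq8\Gamma E_R/3\varepsilon_b$, so Eq. (1) becomes $\tau_{\rm em}^3=3/(8\Gamma E_R\varepsilon_b)$. At that time Eqs. (15), (17), and (20) give

$$
\frac{P(\tau_{\rm em})}{N}\le9\,\frac{\Gamma}{\varepsilon_b}\,|D_\Gamma|^2 . \tag{21}
$$

The right side vanishes as $\varepsilon_b^{-1}\ln^2\varepsilon_b$. For a strongly bound exciton, emission has barely begun at the time when Eq. (1) predicts that it ends.

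To find the actual pulse, compare $A_\sigma$ with

$$
A^0_\sigma(E,t)=T_\Gamma\,\frac{e^{-i\varepsilon_\sigma t}-e^{-\Gamma t}}{\varepsilon_\sigma+i\Gamma}. \tag{22}
$$

This has the time dependence of first-order scattering, but its coefficient is nonperturbative. We shall prove that

$$
n\rho\sum_\sigma\int_0^{E_R}\!dE\,\Gamma_\sigma\int_0^\infty|A_\sigma-A^0_\sigma|^2dt\le\frac{8\pi^2}{|D_\Gamma|^2}\,N . \tag{23}
$$

The estimate includes the bound-state resonance, near which $T$ differs greatly from $T_\Gamma$.

Let $\langle\cdot\rangle$ denote the average over real $x$ with weight $\Gamma/\pi(x^2+\Gamma^2)$. Put

$$
w=\mathrm{Im}\,D(x),\qquad\delta=D-D_\Gamma,\qquad u=1-D_\Gamma/D,\qquad X^2=\langle w|u|^2\rangle .
$$

The radiative modes supply only a part of $w$. By Parseval's identity, the left side of Eq. (23) is therefore at most $NX^2/\theta$.

The Poisson formula applies to $D$, $D^2$, and $1/D$, which grow at most logarithmically. It gives

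$$
\langle\delta\rangle=\langle\delta^2\rangle=0,\qquad\langle w|1-u|^2\rangle=\langle w\rangle=\theta .
$$

The last relation implies $X^2=2\,\mathrm{Re}\langle wu\rangle$. Let $v=\langle(w-\theta)^2\rangle$. Then $\langle|\delta|^2\rangle=2v$ and $\langle w\delta\rangle=iv$, while $0\le w\le\pi$ implies $v\le\theta(\pi-\theta)$. Substitute $u=\delta(1-u)/D_\Gamma$ and use the Schwarz inequality:

$$
X^2\le\frac{2v\theta}{|D_\Gamma|^2}+\frac{2\sqrt{2\pi v}}{|D_\Gamma|}\,X .
$$

Solving this inequality gives

$$
X^2\le\frac{8v(\pi+\theta)}{|D_\Gamma|^2}\le\frac{8\pi^2\theta}{|D_\Gamma|^2},
$$

which proves Eq. (23).

Now let $\varepsilon_b\to\infty$ at fixed $\Gamma$ and $E_R$. By Eq. (23), the photon distribution over time, direction, and polarization, divided by $N$, converges in $L^1$ to the one calculated from Eq. (22). This limiting distribution does not contain $\varepsilon_b$. With $B_\sigma=\Gamma+\Gamma_\sigma$, direct integration gives

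$$
\int_0^\infty e^{-2yt}|A^0_\sigma|^2dt=\frac{|T_\Gamma|^2(B_\sigma+2y)}{2(\Gamma+y)(\Gamma_\sigma+y)\,[E^2+(B_\sigma+2y)^2]} . \tag{24}
$$

The logarithmic derivative at $y=0$ gives the mean emission time of the limiting pulse in each direction:

$$
\bar t=\frac1{2\Gamma}+\frac1{2\Gamma_\sigma}-\frac1{B_\sigma}+\frac{2B_\sigma}{E^2+B_\sigma^2}\ \ge\ \frac{\sqrt2-1}{\Gamma}. \tag{25}
$$

The inequality follows by minimizing the first three terms over $\Gamma_\sigma$. Near the normal, $\bar t=3/(2\Gamma)$. Equation (25) replaces Eq. (1).

Equation (24) at $y=0$ also gives the limiting radiative yield,

$$
\eta=\lim_{\varepsilon_b\to\infty}\frac{P(\infty)}N
=\frac\gamma\theta\int_0^1\frac{d\xi}{1+\xi}\left[\frac{\xi}{(1-\xi)^2+\gamma^2}+\frac{\xi^2}{\xi^2(1-\xi)^2+\gamma^2}\right]. \tag{26}
$$

This is the fraction of $\mathrm{Im}\,D_\Gamma$ that comes from inside the light cone. Replacing both denominators in the brackets by $\gamma^2$ shows that $\eta\le1/(2\gamma\theta)\le2E_R/\pi\Gamma$.

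To evaluate the limits, put $z=i\Gamma$ and $E=\Gamma x$ in Eq. (16). For $\gamma\to0$, both integrands tend to $2/(x^2+4)$. For $\gamma\to\infty$, the transverse one tends to $1/(x^2+1)$. These limits have the same integral $\pi$ as the positive functions approaching them, so the convergence holds in $L^1$ by Scheffé's lemma. For $\gamma\to\infty$, the longitudinal contribution to $\theta$ vanishes: it is at most $1/(2\gamma)$ inside the cone, and dominated convergence applies outside. Hence $\theta\to\pi/2$ and $\theta\to\pi/4$ in the two limits, and

$$
\eta\to1\quad(\Gamma\ll E_R),\qquad\eta\simeq\frac{2E_R}{\pi\Gamma}\quad(\Gamma\gg E_R). \tag{27}
$$

Strong coupling to light thus makes the antenna inefficient. The incident polarization lives for a time $1/\Gamma$ and feeds states in an energy band of width $\Gamma$. Only a band of width $E_R$ can radiate, and the remaining quanta leave as surface polaritons.

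The limit $\theta\to\pi/4$ also shows that the constant 8 in Eq. (17) is optimal. It is approached by choosing $\varepsilon_b$ so that $\mathrm{Re}\,D_\Gamma=0$.

## IV. Free induction at long times

The late signal is governed by the continuation of $D$ below the real axis. For the longitudinal integral, use the ray $s=-i+x$, $x\ge0$. On it,

$$
\mathrm{Im}\,\varepsilon_\parallel=-\Gamma-2E_Rx .
$$

For the transverse integral, keep the segment from $-i$ to $0$, where $\mathrm{Im}\,\varepsilon_\perp=-\Gamma/\xi$. Rotate the rest of the path to $s=re^{-i\pi/3}$; the arc at infinity adds only a constant. On this ray,

$$
\varepsilon_\perp=E_R+E_R\,e^{-2\pi i/3}(r^2+\gamma/r).
$$

The last factor has its minimum at $r_*=(\gamma/2)^{1/3}$. The ray therefore maps to a straight cut descending from the point

$$
z_*=E_R+We^{-2\pi i/3},\qquad W=3\left(\frac{\Gamma^2E_R}4\right)^{1/3},\qquad
\Gamma_*\equiv-\mathrm{Im}\,z_*=\frac{\sqrt3}2W . \tag{28}
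$$

Thus $D$ is analytic outside three curves, two descending from $-i\Gamma$ and one from $z_*$. In particular, the light cone produces no singularity on the real axis. The point $z_*$ is the higher branch point exactly when

$$
\gamma>81\sqrt3/32\approx4.38 .
$$

At $z=-i\Gamma$, one root of each polynomial reaches $-i$. Their weights in Eq. (11) are $1/(2\pm i\gamma)$. For $\Gamma<\Gamma_*$ we obtain

$$
D=\frac{\ln(\Gamma/p)}{1+\gamma^2/4}+O(1),\qquad p=-i(z+i\Gamma)\to0 . \tag{29}
$$

Near $z_*$, the singular part is $\int r\,dr/(r^2+\gamma/r-\zeta)$, where $\zeta=e^{2\pi i/3}(z/E_R-1)$. Expanding $r^2+\gamma/r=3r_*^2+3(r-r_*)^2+\dots$, we obtain, for $\Gamma>\Gamma_*$,

$$
D=\frac\pi3\,e^{-i\pi/12}\sqrt{W/p}+O(1),\qquad p=-i(z-z_*)\to0 . \tag{30}
$$

Since two roots of $Q_\perp$ merge here, the full expansion is a convergent series in $\sqrt p$.

Consider next the zeros of $D$ in the half-plane $\mathrm{Im}\,z\ge-\min(\Gamma,\Gamma_*)$. The root expansions leading to Eq. (12) remain valid in any half-plane $\mathrm{Im}\,z\ge\text{const}$ and in the sector $|\arg(-z)|\le\pi/6$. Thus $|D|\to\infty$ both at infinity and at the highest branch point, and the number of zeros is finite.

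For large $\varepsilon_b$ there is exactly one zero. Indeed, the singular terms in Eqs. (29) and (30) have positive real parts for small $p$ with $\mathrm{Re}\,p\ge0$. The function $D-\ln(\varepsilon_b/E_R)$ is independent of $\varepsilon_b$, and its real part is therefore bounded below on bounded subsets of the half-plane. As $\varepsilon_b\to\infty$, all zeros must move to infinity, and Eq. (12) forces $z/\varepsilon_b\to-1$. Rouché's theorem in the disk $|z+\varepsilon_b|<\varepsilon_b/2$ gives one simple zero $z_b$, with $D'(z_b)\simeq1/\varepsilon_b$.

For $x\to-\infty$, Eqs. (3) and (10) give $\mathrm{Im}\,D(x)\simeq4\Gamma E_R/3x^2$. The surface polariton, which is the small root of $Q_\perp$, adds only $O(|x|^{-3})$. Consequently,

$$
\frac1{\tau_R^0}=-2\,\mathrm{Im}\,z_b\simeq\frac{8\Gamma E_R}{3\varepsilon_b}, \tag{31}
$$

which is the rate expected from the giant oscillator strength [11].

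Now lower the path in Eq. (5) slightly past the highest branch point, leaving a loop around it. The horizontal part converges absolutely and decays with a larger exponent than the loop. For large $\varepsilon_b$,

$$
A(t)=\frac{e^{-iz_bt}}{\rho D'(z_b)(z_b+i\Gamma)^2}+A_c(t). \tag{32}
$$

For arbitrary $\varepsilon_b$, the first term is replaced by the sum of residues at the finitely many zeros. The continuum part $A_c$ follows from Eqs. (29) and (30). The loop integrals of $1/[p^2\ln(\Gamma/p)]$ and $\sqrt p$ are asymptotic to $t/\ln\Gamma t$ and $-t^{-3/2}/2\sqrt\pi$. As $t\to\infty$,

$$
A_c(t)\simeq-\frac{i}{\rho}\left(1+\frac{\gamma^2}4\right)\frac{t\,e^{-\Gamma t}}{\ln\Gamma t},\qquad\Gamma<\Gamma_*, \tag{33}
$$

$$
A_c(t)\simeq-\frac{3i\,e^{i\pi/12}}{2\pi^{3/2}\rho\sqrt W\,(z_*+i\Gamma)^2}\;\frac{e^{-iz_*t}}{t^{3/2}},\qquad\Gamma>\Gamma_* . \tag{34}
$$

The two modes of Ref. [1] therefore have different lifetimes. The bound-state term has amplitude $\simeq1/\rho\varepsilon_b$ and survives the burst, decaying at the ordinary rate (31). The beats disappear together with $A_c$.

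In the regime of Eq. (34), the continuum decays more slowly than the free exciton that feeds it. Its rate $\Gamma_*\propto(\Gamma^2E_R)^{1/3}$ is set by the complex momentum at which the group velocity of the transverse polariton vanishes. Neither the rate nor the prefactor depends on the binding energy.

## V. Emission from biexcitons

At normal incidence the pulse creates pairs with zero total momentum. To lowest order in the density, the pair amplitude obeys

$$
i\partial_t\Phi(\mathbf k)=[\hat\varepsilon(\mathbf k)\otimes1+1\otimes\hat\varepsilon(-\mathbf k)]\,\Phi(\mathbf k)
+U|S\rangle\langle S|\int\frac{d^2k'}{(2\pi)^2}\Phi(\mathbf k') . \tag{35}
$$

Initially it is uniform in space and proportional to $\mathbf e\otimes\mathbf e$. We retain the contact attraction in the channel that binds the molecule, namely the symmetric state $|S\rangle$ of opposite circular polarizations.

For every direction of $\mathbf k$,

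$$
|S\rangle=(\mathbf e_\parallel\otimes\mathbf e_\parallel+\mathbf e_\perp\otimes\mathbf e_\perp)/\sqrt2 .
$$

Mixed longitudinal-transverse pairs are thus never generated, and the intermediate energies are $2\varepsilon_\sigma$. The pair scattering operator is

$$
T_2(Z)=\left[\frac1U+\frac\rho2\sum_\sigma\int_0^\Lambda\frac{dE}{2\varepsilon_\sigma-Z}\right]^{-1}\longrightarrow\frac{2}{\rho D(Z/2)} .
$$

Here $1/U=(\rho/2)\ln(\varepsilon_b/\Lambda)$, and $\varepsilon_b$ is now half the biexciton binding energy at $\Gamma=0$. Substituting $Z=2z$ in the inverse Laplace transform gives the scattered pair amplitude, per unit incident amplitude:

$$
\Phi_{\sigma\sigma}(\mathbf k,t)=\tfrac12(\mathbf e\cdot\mathbf e)\,A_\sigma(E,2t). \tag{36}
$$

The correspondence between the two problems found in Ref. [1] therefore survives the coupling to light exactly. A pair emits its first photon at the rate $4\Gamma_\sigma$, so the flux of first photons is proportional to $\dot P(2t)$. The remaining exciton also lies inside the light cone and radiates at the rate $2\Gamma_\sigma$. The amplitude for emission at times $t_1<t_2$ is proportional to

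$$
A_\sigma(E,2t_1)\,e^{-i\varepsilon_\sigma(t_2-t_1)} .
$$

The normalized bounds, the pulse shape, and the tails carry over with $t\to2t$. In particular, Eq. (26) is the limiting probability that a scattered exciton pair becomes a photon pair.

## VI. Discussion

Equation (1) fails because of normalization. Its derivation treats $|A|^2\propto t^2$ as the decay rate of a single quantum. But the scattered wave is fed by the uniform polarization, and its norm grows along with $A$.

A normalized packet cannot inflate that fast. Omit radiation, let the defect lie within a radius $r_0$ in $d$ dimensions, and let $a(t)$ be the zero-momentum amplitude of a normalized, initially integrable packet $\psi$. Choose a smooth cutoff $\chi(r/\ell)$ equal to unity on the defect, with $\ell^2=r_0^2+t/m$. During the interval up to $t$,

$$
i\dot a=\int V\psi\,d^dr=\langle\chi|\,i\partial_t+\nabla^2/2m\,|\psi\rangle .
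$$

Integrating in time gives

$$
|a(t)-a(0)|\le2\|\chi\|+\frac{t}{2m}\|\nabla^2\chi\|=O(\ell^{d/2}).
$$

The oscillator strength of one quantum therefore grows at most as $t^{d/2}$, which is slower than $t^2$ for all $d\le3$. The nondissipative solution of Ref. [1] is unaffected; only the estimate of the decay drawn from it changes.

As an illustration, take $\Gamma=0.026$ meV and $E_R=0.1$ meV, typical of a GaAs well, and $\varepsilon_b=10$ meV. Equation (31) gives $\tau_R^0\approx1$ ns, so this is the example of Ref. [1], with $\tau_{\rm em}\approx1.6$ ps. The growing mode in fact peaks at $1/\Gamma\approx25$ ps, after about 60 beat periods. Evaluating Eq. (20) with the small-$\gamma$ approximation $D(iy)\approx\ln[\varepsilon_b/(y+\Gamma)]+i\pi/2$ limits the fraction radiated by 1.6 ps to roughly 6%.

For monolayer values $\Gamma=1$ meV and $E_R=0.01$ meV, the limiting yield is about 0.6%, and $\Gamma_*\approx0.35\,\Gamma$.

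The results have the following limits. The approach to Eqs. (22) and (26) is only logarithmic in $\varepsilon_b$. At moderate binding energies the slow emission of the bound exciton can exceed a weak burst, and Eqs. (11), (13), and (14) should be used directly. The tails lie beneath the bound-exciton line and would have to be separated from it spectrally. Defects are assumed dilute, and dephasing is omitted, although a uniform nonradiative damping would simply multiply the amplitudes by an exponential. Bulk emission is not treated: a polariton in an infinite crystal does not decay radiatively [12], so that problem involves the sample boundary.

In summary, the inflating antenna in a layer can be solved together with its radiation field. At large binding energy its pulse lasts for a time of order the free-exciton lifetime. The single ratio $\Gamma/E_R$ then determines both how much of the pulse becomes light and which of the two laws (33) and (34) governs the decay of the continuum.
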